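\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GCex}{\mathsf{GC}^{\mathrm{ex}}_{(g)}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KS}{\mathcal{K}^{\mathrm{Sp}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
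\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Higher genus Grothendieck-Teichm\"uller Lie algebras are not generated by tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Campos-Willwacher graph complex of a closed surface of genus $g$ beyond its known stable range. For $g\geq 14$, its cohomology lies in degree zero in weights below $4g$, and is generated by tripods in positive weights below $4g-2$. For every sufficiently large $g$, we construct an indecomposable class of degree zero and weight $16g$. This disproves the conjecture that the higher genus Grothendieck-Teichm\"uller Lie algebra is generated by the symplectic Lie algebra and the tripods. The construction also gives classes in positive degrees, so the stable range is linear in $g$. The new classes are detected by the Lie superalgebra $\mathfrak{psq}(3)$.
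\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 3$. Its framed configuration spaces form a module over the framed little disks operad, for which Campos, Idrissi and Willwacher constructed a model made of graphs (\cite{CW}, \cite{CIW}). On this model acts a dg Lie algebra $\mathfrak{sp}'(H^*)\ltimes\GC_{(g)}$, built from connected graphs with decorations in the homology of the surface. Felder \cite{Fe} proved that its cohomology vanishes in negative degrees. He identified the degree zero part with an explicit space $\fr_{(g)}$ of derivations of a surface braid Lie algebra, which he called the Grothendieck-Teichm\"uller Lie algebra of genus $g$. We always use the Lie bracket that comes from the graph complex.

The complex is graded by weight. The cohomology in weight zero is $\mathfrak{sp}(2g)$, and following \cite{FNW} we write $\GCex$ for the part of positive weight. The cohomology in weight one is spanned by the \emph{tripods}, the graphs with one vertex and three decorations.

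Felder's theorem leaves open the cohomology in positive degrees, and the question of generators in degree zero. According to a conjecture which he attributes to Alekseev, the tripods generate $H^0(\GCex)$. By Hain's work \cite{Ha}, this would mean that all of $H^0(\GCex)$ comes from the relative completion of the mapping class group. Both questions were answered in a stable range by Felder, Naef and Willwacher \cite{FNW}; see also Kupers and Randal-Williams \cite{KRW}. They showed that there is no cohomology of positive degree in weights $\leq g-2$, and that the tripods generate in weights $\leq g/3$. Our first result enlarges both ranges.

\begin{thm}\label{thm:one}
Let $g\geq 14$. Then $H^i(\GCex)=0$ for $i\neq 0$ in all weights $<4g$, and $H^0(\GCex)$ is generated by tripods in all weights $<4g-2$.
\end{thm}

Our main result says that both statements fail in a weight which is again linear in $g$. Let $V_{11}$ be the primitive part of $\Lambda^2H_1(\Sigma_g)$.

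\begin{thm}\label{thm:two}
Let $j\geq 0$. For all sufficiently large $g$, the part of weight $16g+8j$ of $H^{4j}(\GCex)$ contains a copy of $V_{11}$ which is non-zero modulo Lie brackets. In particular, for all sufficiently large $g$, the Lie algebra $H^0(\GCex)$ is not generated by tripods.
\end{thm}

Naef and Willwacher \cite{NW} showed that, in weights $\leq g/3$, the image of the Johnson homomorphism is the joint kernel of their higher Enomoto-Satoh traces. This description does not extend to all weights.

\begin{cor}\label{cor:johnson}
For all sufficiently large $g$, there is a symplectic derivation of weight $16g$ of the free Lie algebra on $H_1(\Sigma_g)$ which is killed by all higher Enomoto-Satoh traces, but is not in the image of the Johnson homomorphism of genus $g$. It lies in the image of the Johnson homomorphism of genus $4g+1$.
\end{cor}

\begin{rem}
We do not make the lower bound on $g$ in Theorem \ref{thm:two} explicit, and we do not decide the conjecture for small $g\geq 3$. We also do not determine the first weight in which a new generator occurs. For large $g$ it lies between $4g-2$ and $16g$.
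\end{rem}

\begin{rem}
Several ingredients come from earlier work. Kostant's theorem describes the passage from infinite to finite genus as in Sam, Snowden and Weyman \cite{SSW}. Evaluating graphs on algebras with an inner product goes back to Kontsevich \cite{Kon}. Hamilton and Lazarev \cite{HL} treated this in the Batalin-Vilkovisky formalism, and Barannikov \cite{Ba} applied it to the odd matrix algebra. Our cocycle is a residue in the spirit of the modified traces of Geer and Patureau-Mirand \cite{GP}. The acyclicity arguments follow Duflo and Serganova \cite{DS}, the invariants in Proposition \ref{prop:sector} are of the kind classified by Sergeev \cite{Se}, and the insertion of traces in Lemma \ref{lem:trees} is a device of Razmyslov \cite{Ra}.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:prelim} writes the Chevalley-Eilenberg complex in terms of polynomial functors, and filters it by the rank of Young diagrams. Section \ref{sec:range} deduces Theorem \ref{thm:one}. In Section \ref{sec:int} we identify the part of rank $s$ with a local cohomology group on the space of polyvector fields in $s$ variables. Section \ref{sec:low} shows that ranks at most three can be discarded, and Section \ref{sec:psq} defines a cocycle on the part of rank at least four. In Section \ref{sec:cycle} we construct a cycle on which it does not vanish, and replace this cycle by a connected one. The last section returns to closed surfaces.

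\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We work over $\C$; the results descend to $\mathbb{Q}$. Let $H=H_1(\Sigma_g)$, with intersection form $\omega$, and let $V_\mu$ be the irreducible representation of $\mathrm{Sp}(H)$ attached to a partition $\mu$. The transpose of a partition $\lambda$ is $\lambda'$, and its \emph{rank} is the number of boxes on its diagonal. The Schur functor $\Sch_\lambda$ is normalized by $\Sch_{(n)}=\Sym^n$ and is applied to super vector spaces. Recall that $\Sch_\lambda(\C^{a|b})\neq0$ if and only if $\lambda_{a+1}\leq b$ \cite{BR}. We write $\Pi$ for the change of parity, and $O(1)$ for a quantity bounded independently of $g$.

\subsection{Graph complexes}\label{sec:gc}
Let $\G$ be the graph complex with tadpoles of the surface with one boundary component, as defined in \cite{FNW}. It is spanned by connected graphs whose vertices carry decorations in $H$ and have valence at least three, decorations included. Edges and decorations are odd. A graph with $v$ vertices, $e$ edges and $h$ decorations has degree $1+2v-e-h$ and weight $k=2e+h-2v$. The differential is $\delta_{\rm split}+\delta_{\rm glue}$. The first term splits a vertex, and the second replaces two decorations by an edge, using $\omega$. The bracket glues two graphs in the same way.

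Let $\GC_{(g),1}$ be the quotient of $\G$ by graphs with tadpoles. By \cite[Theorem 1]{FNW}, the map $\G\to\GC_{(g),1}$ is a quasi-isomorphism in weights $\geq2$, and there is an exact sequence of Lie algebras
\begin{equation}\label{eq:ses}
0\to\mathfrak{k}\to H(\GC_{(g),1})\to H(\GCex)\to0.
\end{equation}
Here $\mathfrak{k}$ is the graded Lie algebra of the fundamental group of the unit tangent bundle. It lies in degree zero and is generated by a copy of $H$ in weight one. In weight one, both $H(\G)$ and $H(\GCex)$ equal $V_{111}$. Hence $H(\G)\to H(\GCex)$ is surjective with kernel $[\mathfrak{k},\mathfrak{k}]$.

The Chevalley-Eilenberg chain complex $\CE$ of $\G$ is spanned by all graphs, connected or not, with the same formula for the differential. We grade it homologically by
\[ m=e+h-2v=k-e. \]
A cocycle of degree $i$ in $\G$ is a cycle of degree $1-i$ in $\CE$, and brackets of cocycles are boundaries.

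\subsection{Polynomial functors}
Let $M(E)=\bigoplus_nM(n)\otimes_{S_n}E^{\otimes n}$ be a polynomial functor. We think of $M(n)$ as a space of objects with $n$ legs. Let $\K(n)$ be spanned by the ways of joining some of $n$ legs in pairs by edges and decorating the others by $H$. Set
\[ \K\{M\}=\bigoplus_n\K(n)\otimes_{S_n}M(n), \]
with the differential $\delta_{\rm glue}$, and let $\KS\{M\}$ be its $\mathrm{Sp}(H)$-invariant part.

A \emph{splitting} on $M$ consists of a grading, called the number of vertices, and an operation of degree one which creates two interchangeable legs. Inserting an odd element $\beta\in\Sym^2E$ in these legs gives an operator $d_\beta$ on $M(E)$, and we require $d_\beta^2=0$. Joining the two legs by an edge gives a further term $\delta_{\rm split}$ in the differential of $\K\{M\}$. The main example is
\[ \B(E)=\Sym\Big(\bigoplus_{n\geq3}\Sym^nE\Big),\qquad \K\{\B\}=\CE. \]
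We work in one weight at a time, so all our functors have finite length.

Let $M_{\geq s}\subset M$ be the sum of the isotypic components of rank at least $s$. A splitting only adds boxes, so it preserves $M_{\geq s}$. Put $M_{=s}=M_{\geq s}/M_{\geq s+1}$.

\subsection{Kostant's theorem}
For a vector space $V$, the complex $\K\{\Sym(-\otimes V)\}=\Lambda(H\otimes V\oplus\Sym^2V)$ computes the homology of the nilradical of a maximal parabolic subalgebra of $\mathfrak{sp}(H\oplus V\oplus V^*)$. Kostant's theorem \cite{Kos} therefore takes the following form. An equivalent statement is the main theorem of \cite{SSW}.

\begin{thm}\label{thm:kostant}
Put $l_i=\lambda_i-i-g$ for $i\geq1$. The complex $\K\{\Sch_\lambda\}$ is acyclic unless the numbers $|l_i|$ are non-zero and distinct. In that case they omit exactly $g$ positive integers $\mu_a+g+1-a$, $1\leq a\leq g$, and the homology is $V_\mu$. Let $l_1,\dots,l_r$ be the positive terms, and let $e_i=\#\{i':|l_{i'}|\leq l_i\}$ for $i\leq r$. The homology is represented by diagrams with $e$ edges and $h$ decorations, where
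\begin{equation}\label{eq:eh}
e=\#\{i\leq i':l_i+l_{i'}>0\}=e_1+\dots+e_r,\qquad h=\sum_{a=1}^g\big(\mu_a+2\,\#\{i:e_i>\mu_a\}\big).
\end{equation}
\end{thm}

Indeed, the class is the product of the root vectors inverted by an element of the Weyl group, and \eqref{eq:eh} counts these roots. Notice that $e_1>\dots>e_r>0$, that $l_i-g\leq e_i\leq l_i$, and that $e_1\leq\lambda'_1$.

In particular, $\KS\{\Sch_\lambda\}$ has non-zero homology if and only if
\begin{equation}\label{eq:type}
\lambda_i=\lambda'_i+2g+1\quad\text{for all } i\leq s=\operatorname{rank}\lambda.
\end{equation}
The homology is then one-dimensional and $h=2gs$. In a basis $(v_i)$ of $V$, its highest weight cycle is
\begin{equation}\label{eq:hw}
\bigwedge_{i\leq s}\Lambda^{2g}(H\otimes v_i)\wedge\bigwedge_{i\leq s}\ \bigwedge_{i\leq i'\leq\lambda'_i}v_iv_{i'}.
\end{equation}

\subsection{Two marked legs}
The following construction reduces the study of $V_{11}$ to that of invariants. Let $\tau$ be an even vector, and let $M^\tau(E)$ be the part of degree two in $\tau$ of
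\[ M(E\oplus\C\tau)\otimes\Sym(\tau\otimes E). \]
We regard each factor $\tau\otimes E$ as a new bivalent vertex. The splitting of $M^\tau$ is that of $M$, plus the operation which detaches a $\tau$-leg of $M$ and puts it on a new bivalent vertex. The $\tau$-legs count towards the valence. The weight is the sum over all vertices of the valence minus two, and $m=k-e$ as before.

\begin{lemma}\label{lem:tau}
There is an isomorphism $H(\K\{M^\tau\})\cong H(\K\{M\})\otimes V_{11}$, natural in $M$.
\end{lemma}

\begin{proof}
Consider the subcomplex of diagrams in which some leg of $M$ is labelled by $\tau$ or is joined to a bivalent vertex. Filter it by the number of decorations and the number of vertices of $M$. The remaining differential turns the first kind of leg into the second, and is acyclic. In the quotient, the two bivalent vertices are either both decorated or joined to each other. The quotient is thus $\K\{M\}\otimes(\Lambda^2H\xrightarrow{\omega}\C)$.
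\end{proof}

\section{The stable range}\label{sec:range}

\begin{prop}\label{prop:range}
Let $g\geq14$. Then $H_m(\CE)$ vanishes in weight $k$ whenever $m\leq1$, $m\neq k$ and $k+2m<4g$.
\end{prop}

\begin{proof}
Let $\Sch_\lambda$ occur in the weight $k$ part of $\B$. Then $|\lambda|\leq3k$. We claim that also
\begin{equation}\label{eq:pleth}
\lambda_1+2\lambda'_1\leq3k+2.
\end{equation}
For large $n$, the space $\B(\C^{n|1})$ contains a non-zero monomial in which $\lambda'_1$ legs carry the odd basis vector $\eta$ and $\lambda_1-1$ legs carry the first even basis vector $y$. Each vertex has at most one $\eta$. Attach to it the number $c=\text{valence}-2-\#\eta\geq0$, so that $\sum c=k-\lambda'_1$. We have $\#y-\#\eta\leq3c$ at every vertex except $yy\eta$. That vertex has $\#y-\#\eta=1$, and occurs at most once because it is odd. Summing gives $\lambda_1-1-\lambda'_1\leq3(k-\lambda'_1)+1$, which is \eqref{eq:pleth}.

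Filter $\CE$ by the number of vertices. It is enough to exclude a class as in Theorem \ref{thm:kostant} with $e=k-m>0$. For such a class, $h=|\lambda|-2e\leq k+2m<4g$. If $r\geq2$ and $e_2\geq3$, every summand of $h$ in \eqref{eq:eh} is at least $4$, which is impossible. Hence $e\leq e_1+3$, and so $k\leq e_1+4$. Inserting $\lambda_1\geq e_1+g+1$ and $\lambda'_1\geq e_1$ in \eqref{eq:pleth} gives $g\leq3(k-e_1)+1\leq13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
As $\G$ has positive weights, it has a free model whose generators of degree $1-m$ are $H_m(\CE)$. By Proposition \ref{prop:range}, there are no generators of positive degree in weights $<4g$. In weights $<4g-2$, the only generators of degree zero have weight one. Thus $H(\G)$ vanishes in positive degrees in the first range and is generated by tripods in degree zero in the second. Both properties pass to the quotient $H(\GCex)$, which vanishes in negative degrees by \cite{Fe}, \cite{FNW}.
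\end{proof}

\section{Integration over the decorations}\label{sec:int}

\subsection{The complexes $\Cc_s(M)$}
Let $Y=\C^s$ and $E=E_s=Y\oplus\Pi Y^*$, with even coordinates $y_i$ and odd coordinates $\eta_i$. The canonical odd element $\beta\in\Sym^2E$ defines the Schouten bracket on the space $\p=\prod_n\p_n$ of formal polyvector fields, where $\p_n=\Sym^nE^*$. We call a monomial even or odd according to its degree in $\eta$. We write $F_n$ for a function of degree $n$ in $y$, and $\pi_n$ for a bivector with coefficients of degree $n$. The space $\p_2$ is the periplectic Lie superalgebra. It is the sum of $\gl(Y)$ and
\[ \X=\{X=F_2+\pi_0\}=\Sym^2Y^*\oplus\Lambda^2Y, \]
which acts on $E$ by odd operators. For a functor $M$ with a splitting, set
\[ \Cc_s(M)=\big(\C[\X]\otimes M(E)\otimes\det(Y^*)^{2g}\big)^{\GL(Y)},\qquad d=d_\beta+X. \]
The square of $d$ is the action on $M(E)$ of $\Omega=X^2\in\gl(Y)$. It vanishes on invariants, because $\Omega$ is traceless and commutes with $X$. The same definition applies to any $\p_2$-module in place of $M(E)$.

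An element of $\Cc_s(\B^\tau)$ is a polynomial in the coefficients of a series $S(y,\eta,t)$, where $t$ is an even central variable dual to $\tau$. The series has no terms of degree $\leq1$, no term in $\gl(Y)$ and no term $t^2$. The differential is the vector field $\frac12\{S,S\}$, with such terms omitted. For a product of coefficients, we have
\begin{equation}\label{eq:degrees}
\sum\#t=2,\qquad \sum(\#y_i-\#\eta_i)=2g,\qquad m=\sum(\#y+\#t-2),\qquad k-m=\sum\#\eta,
\end{equation}
where the sums run over the factors, and the last two equations define $m$ and $k$.

By a \emph{family} we mean an affine variety with an action of a reductive group $G_0\subset\SL(Y)$, together with an equivariant map to the space of even series $S$, such that $\{S,S\}\in\mathrm{Lie}(G_0)$. Pull-back is then a chain map from $\Cc_s(\B^\tau)$ to the invariant functions on the family, with zero differential.

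Next we map $\K\{M\}$ to $\Cc_s(M)$. Place $\beta$ on each edge of a diagram, and $a\otimes\mathrm{id}_E$ on each decoration $a\in H$. This gives a $\p_2$-invariant element $f\in\mathcal{O}\otimes M(E)$, where $\mathcal{O}=\Sym(\Pi H\otimes E^*)$. It turns $\delta_{\rm glue}$ into the Batalin-Vilkovisky operator $\Delta=\omega\otimes\beta$ on $\mathcal{O}$. Let $\int$ be the projection of $\mathcal{O}$ onto $\Lambda^{2gs}(H\otimes Y^*)=\det(Y^*)^{2g}$. It kills the image of $\Delta$, and the ideal generated by the even variables, which contains the image of $\pi_0$. Let $\widehat F_2\in\Lambda^2(H\otimes Y^*)$ be the product of $\omega^{-1}$ and $F_2$, normalized so that $[\Delta,\widehat F_2]$ is the action of $F_2$. Set
\[ \Psi_s=\int e^{\widehat F_2}f. \]
The identity $\int\Delta(e^{\widehat F_2}f)=0$ and the invariance of $f$ show that $\Psi_s$ is a chain map. For $M=\B^\tau$ it preserves $k$ and $m$.

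\subsection{Supports}
We use local cohomology $H_Z\Cc_s(M)$. Here $Z$ is a locally closed subset of $\X$ or, for $M=\B^\tau$, of the space of even $t$-free coefficients of $S$ of degree at most four. It is always stable under $\GL(Y)$ and the torus that defines the gradings.

Since $d^2=0$ only on invariants, we compute sections over a stable open set $U$ by Cartan's model. Choose a finite dimensional representation $L$ of functions that cuts out the complement of $U$. Tensor with the fibrewise de Rham complex of the bundle of affine spaces $\{(x,[f])\in U\times\mathbb{P}(L):f(x)\neq0\}$, add to the differential the contraction with the vector field $\Omega$ on $\mathbb{P}(L)$, and take invariants. Local cohomology is defined by the usual cones. It has the usual long exact sequences and can be pulled back to families. If $Z$ is smooth with normal bundle $N$, the filtration by the order of poles along $Z$ is exhaustive and bounded below, with associated graded $\det N\otimes\Sym N$.

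\begin{lemma}\label{lem:support}
The complex $\Cc_s(M_{\geq r})$ is acyclic over the open set on which $F_2$ has corank $<r$. The same holds after restriction to a linear subspace of $\X$ stable under a reductive subgroup whose Lie algebra contains the corresponding elements $\Omega$.
\end{lemma}

\begin{proof}
Filter by the number of vertices, and then by the number of legs in $\Pi Y^*$ minus the degree in $X$. Both filtrations are bounded in each degree, and only the action of $F_2$ remains. If $F_2$ has corank $r'$, its cohomology on $\Sch_\lambda(E_s)$ is $\Sch_\lambda(E_{r'})$. This vanishes when $\lambda$ has rank $>r'$.
\end{proof}

Thus every class in $H\Cc_s(M_{\geq r})$ lifts uniquely to a class supported where $F_2$ has corank $\geq r$.

\begin{prop}\label{prop:sector}
The map $\Psi_s$ induces isomorphisms
\[ H(\KS\{M_{=s}\})\cong H\Cc_s(M_{\geq s})\cong H_{\{F_2=0\}}\Cc_s(M). \]
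\end{prop}

\begin{proof}
We have $M_{\geq s+1}(E_s)=0$, so the first map is defined. Filtering by the number of vertices, we may assume that $M=\Sch_\lambda$. The right hand side is computed by the finite dimensional complex
\begin{equation}\label{eq:loc}
\big(\Sym(\Sym^2Y^*\oplus\Lambda^2Y^*)\otimes\Sch_\lambda(E)\otimes\det(Y^*)^{2g+s+1}\big)^{\GL(Y)}.
\end{equation}
It is zero unless $\lambda_s\geq2g+s+1$. This settles the case of rank $<s$, and gives the second isomorphism by Lemma \ref{lem:support}.

Let $\lambda$ have rank $s$. Then $\Sch_\lambda(E)$ is a typical $\gl(s|s)$-module, and
\[ \Sch_\lambda(E)\cong\Lambda(Y^*\otimes Y^*)\otimes\Sch_\alpha Y\otimes\Sch_\gamma Y^*,\qquad\alpha_i=\lambda_i,\quad\gamma_i=\lambda'_i-s\quad(i\leq s) \]
as a representation of $\GL(Y)$ \cite{BR}. Typical modules are projective \cite{Kac}, so $\Sch_\lambda(E)$ is a summand of a module induced from the even part. The Poincar\'e-Birkhoff-Witt filtration turns $\Cc_s$ of an induced module into a Koszul complex. Therefore $H\Cc_s(\Sch_\lambda)$ is concentrated in degree zero in $X$, and its dimension is, up to sign, the Euler characteristic of \eqref{eq:loc}. In the latter, the symmetric and the exterior algebra on $Y^*\otimes Y^*$ cancel. So the dimension is one if $\alpha_i=\gamma_i+2g+s+1$ for all $i$, and zero otherwise. This is condition \eqref{eq:type}.

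It remains to see that $\Psi_s$ does not kill the cycle \eqref{eq:hw}. Write $y_a^i,\eta_a^i$ for the generators of $\Sym(E\otimes V)$. Up to a non-zero constant, the image is
\[ \det(y_a^i)_{a,i\leq s}^{2g}\ \prod_{i\leq s}\ \prod_{i\leq i'\leq\lambda'_i}\ \sum_a(y_a^i\eta_a^{i'}+y_a^{i'}\eta_a^i). \]
At $y_a^i=\delta_a^i$, the odd factors are linearly independent. So the product is not zero.
\end{proof}

\section{Ranks at most three}\label{sec:low}

From now on $j$ is fixed, $k=16g+8j$, and $M$ is the part of weight $k$ of $\B^\tau$. All cohomology groups are taken in weight $k$. We prove the following statement.

\begin{prop}\label{prop:low}
Let $g$ be sufficiently large, and let $z\in\KS\{M_{\geq5}\}$ be a cycle of degree $1-4j$. If $z$ is a boundary in $\KS\{M\}$, then it is a boundary in $\KS\{M_{\geq4}\}$.
\end{prop}

For $s=3$ we identify bivectors with one-forms, by $\eta_2\eta_3\leftrightarrow dy_1$ and its cyclic permutations, and write $\alpha$ for the form corresponding to $\pi_1$. The bivector $\pi_1$ defines the Lie algebra $\sll_2$ exactly when $\alpha=dC$ for a non-degenerate quadratic form $C$. Let $Z_*$ be the locus
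\[ F_2=\pi_0=F_3=0,\qquad\alpha=dC\text{ with $C$ non-degenerate},\qquad F_4\in\C^*C^2. \]

\begin{lemma}\label{lem:strata}
Let $g$ be sufficiently large. In degree $2-4j$, the group $H_{\{F_2=0\}}\Cc_s(\B^\tau)$ vanishes for $s\leq2$, and injects into $H_{Z_*}\Cc_3(\B^\tau)$ for $s=3$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Otherwise we cut $\{F_2=0\}$ into finitely many locally closed pieces. We show that every piece other than $Z_*$ has no local cohomology in any fixed range of degrees $m$, once $g$ is large. The long exact sequences then give the claim.

\emph{Step 1: pieces on which $\{S,S\}\neq0$.} Let $\pi_0=0$, and suppose that we are in one of three cases: $\pi_1$ is not Poisson; $\pi_1$ defines $\sll_2$ and $F_3\neq0$; or $\pi_1$ defines $\sll_2$, $F_3=0$ and $F_4\notin\C C^2$. Filter by the order of poles along $F_2=\pi_0=0$, and also along $F_3=0$ in the last case. On the associated graded, $d^2=0$ before taking invariants. Locally there is an odd coefficient $\gamma$ for which $d\gamma$ is a unit plus a nilpotent element. Multiplication by $d\gamma$ is null-homotopic, so the complex is acyclic.

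\emph{Step 2: the other pieces.} By the classification of Lie algebras of dimension at most three, they are the $\GL(Y)$-saturations of the loci in the following table. In all rows but the first, $\pi_0=0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|l}
s&\text{locus}&(u_i)&\epsilon&\text{Casimirs}\\\hline
2,3&\pi_0=\eta_1\eta_2&(0,0)\text{ or }(0,0,\frac23)&0&\C\text{ or }\C[y_3]\\
1,2,3&\pi_1=0&(\frac23,\dots,\frac23)&0&\text{all functions}\\
2&\pi_1=y_1\eta_1\eta_2&(\frac14,\frac14)&\frac18&\C\\
3&\alpha=y_3dy_3&(\frac49,\frac49,\frac23)&\frac19&\C[y_3]\\
3&\alpha=d(y_1y_2)&(\frac12,\frac12,\frac13)&\frac16&\C[y_1y_2]\\
3&\alpha=y_2dy_1&(\frac23,\frac13,\frac13)&\frac16&\C[y_1]\\
3&\alpha=\sum_{a,b\leq2}c_{ab}y_ady_b,\ \det c\neq0,\ c_{12}\neq c_{21}&(\frac23,\frac23,\frac14)&\frac18&\subset\C[y_1,y_2]\\
3&\alpha=dC,\ F_3=F_4=0&(\frac13,\frac13,\frac13)&\frac16&\C[C]
\end{array}
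\]
Let $Z$ be one of these pieces, and let $\pi$ be the displayed bivector. We call $F_2,\pi_0$ base coefficients, together with $\pi_1$ in rows 2--8, and $F_3,F_4$ in row 8. Let $\fr$ be the span of the remaining monomials of $S$. The differential preserves the ideal of $Z$. Filter by the order of poles along $Z$, and then by the number of coefficients from $\fr$. For a fixed order of poles, this number is bounded in each degree. In row 1 this is clear. In the other rows, use the grading $\#y+\frac34\#\eta-\frac52$. It vanishes on $\pi_1$ and is positive on all $t$-free monomials of $\fr$ except the odd monomial $\eta_1\eta_2\eta_3$. The associated graded complex is, up to a shift,
\begin{equation}\label{eq:gr}
R\Gamma\big(Z,\det N\otimes\Sym N\otimes\Sym(\fr^*)\otimes\det(Y^*)^{2g}\big)^{\GL(Y)},
\end{equation}
with the differential induced by $\{\pi,-\}$ on $\fr$.

\emph{Step 3: a weight estimate.} Give $y_i$, $\eta_i$, $t$ the weights $u_i$, $1+\epsilon-u_i$, $1$. Define the \emph{level} of a monomial, and of its coefficient, to be its weight minus two. For $s=3$, the level of a bivector is the weight of its one-form minus $(\sum u_i-2\epsilon)$. In every row $\pi$ has level zero, and we check the following two facts.

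(a) The normal directions to $Z$ have level $\leq0$, so that $\Sym N$ has levels $\geq0$. Indeed, the only base monomial of positive level is $y_1dy_1$ in row 6, and it is tangent to $Z$.

(b) The even $t$-free cohomology of $(\fr,\{\pi,-\})$ has levels $\geq0$. In row 1, the cohomology consists of polynomials in $y_3,\eta_3,t$. In the other rows, the even monomials are functions and bivectors. The Casimirs lying in $\fr$ have level $\geq0$ by the table. So do all bivectors in $\fr$, except in row 7. There, the bivectors of negative level are those whose one-form has at most one factor among $y_1,y_2,dy_1,dy_2$. Write $\pi=\eta_3T$, where $T$ is a linear vector field in $y_1,y_2$ with eigenvalues $\kappa_1,\kappa_2$. By assumption $\kappa_1$, $\kappa_2$ and $\kappa_1+\kappa_2$ are non-zero. The Lie derivative along $T$ acts on these bivectors with eigenvalues $-\kappa_1$, $-\kappa_2$, $-\kappa_1-\kappa_2$. It is null-homotopic through $\partial/\partial\eta_3$, so the closed ones are exact.

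The odd $t$-free cohomology of negative level has bounded dimension, and at most two coefficients involve $t$. Hence, over each point of the displayed locus, the cohomology of the complex in \eqref{eq:gr} has levels $\geq-O(1)$.

The displayed locus is a point or, in row 7, an affine variety. It is fixed pointwise by the one-parameter group which defines the level. The piece $Z$ is induced from it, along the subgroup that preserves it. So \eqref{eq:gr} is computed by the cohomology of this subgroup, whose unipotent radical changes levels by $O(1)$. By \eqref{eq:degrees}, a non-zero class would require the level
\[ m+\epsilon(k-m)-2g\sum(1-u_i)+O(1)=2g\Big(8\epsilon-\sum(1-u_i)\Big)+O(1). \]
In every row $\sum(1-u_i)>8\epsilon$, so this is impossible for large $g$.
\end{proof}

To treat $Z_*$, fix $C$ and the bivector $\pi$ with $\alpha=dC$. Let $Q\in Y$, and put $\overline C=C(y+Q)-C(Q)$. Let $A=A_0+A_1t+A_2t^2$ and $B=B_0+B_1t+B_2t^2$, with $B_0\neq0$. Consider
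\begin{equation}\label{eq:fam3}
S'=\pi(y+Q)+A\overline C+B\overline C^2-\ell,
\end{equation}
where $\ell$ is the part of $A_0\overline C$ linear in $y$. Since $S'+\ell$ commutes with itself, $\{S',S'\}$ is a multiple of the infinitesimal rotation about $Q$. So \eqref{eq:fam3} is a family for $G_0=\mathrm{SO}_3$. Its term $F_2$ is $A_0C$ plus a non-zero multiple of the square of the linear form dual to $Q$. Hence both $\{F_2=0\}$ and $Z_*$ pull back to $\{Q=A_0=0\}$.

\begin{lemma}\label{lem:versal}
Pull-back to \eqref{eq:fam3} is injective on $H_{Z_*}\Cc_3(\B^\tau)$.
\end{lemma}

\begin{proof}
The locus $Z_*$ consists of the orbits of the points $S_0=\pi+B_0C^2$, whose stabilizer is $\mathrm{SO}_3$. We may pass to a slice transverse to these orbits. Take $\fr$ as in row 8. Rescaling the normal coordinates and the coordinates on $\fr$ degenerates the pull-back map to its linearization along $Z_*$. The corresponding filtration is by the number of coefficients from $\fr$ minus the order of poles. This number is bounded above in each degree. Indeed, for $u_i=\frac12$ and $\epsilon=\frac14$, the element $S_0$ has level zero, normal directions have level $\leq0$, and all $t$-free monomials of $\fr$ have positive level, apart from finitely many odd ones. It therefore suffices to treat the linearization.

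We compute the cohomology of $\{S_0,-\}$ on $\p$. Rotations act null-homotopically, so only invariants contribute. These form a free $\C[[C]]$-module on $1$, $\pi$, the Euler field and $\eta_1\eta_2\eta_3$. The differential kills the first two generators. Up to non-zero coefficients, it sends the last two to $C^2+\pi$ and $C\pi$. The cohomology is thus spanned by $1,C,C^2$.

The parts of the tangent complex divisible by $t$ and by $t^2$ are both $\p/\C$. Each contributes $C$ and $C^2$. The $t$-free part $\p_{\geq2}$ contributes $C$, $C^2$ and $\{S_0,\p_1\}$, that is, also the translations $\partial_QS_0$ and the rotations. Passing to the slice removes the rotations. So the tangent space of \eqref{eq:fam3} maps isomorphically onto the cohomology of the tangent complex, and the directions $Q,A_0$ are independent in the normal space.

The image of $\{S_0,-\}$ lies in $\fr$. An acyclic complement therefore contributes de Rham complexes in polynomial variables, and Koszul complexes in variables that are either polynomial or carry a support condition. In each case, restriction to the origin is a quasi-isomorphism.
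\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $z=d\zeta$. By Proposition \ref{prop:sector} and Lemma \ref{lem:strata}, we may change $\zeta$ by a boundary so that $\zeta\in\KS\{M_{\geq3}\}$. We must show that its class in $H(\KS\{M_{=3}\})$ vanishes. Let $w_3$ be the pull-back to \eqref{eq:fam3} of the corresponding local cohomology class. By Lemmas \ref{lem:strata} and \ref{lem:versal}, it is enough to prove $w_3=0$.

The element $w_3$ is a polar part in $Q,A_0$, with coefficients polynomial in $A_1,A_2,B_0^{\pm1},B_1,B_2$. By \eqref{eq:degrees}, it has degree $-6g+O(1)$ for the grading $\sum(\#\eta-2)$. So its total degree in $A$ and $B$ is $3g+O(1)$. Its degree in $A$ is at most two. Hence every term of $w_3$ has degree $>g$ in $B$.

Add a fourth pair of variables $y_0,\eta_0$. Since $M_{\geq5}(E_4)=0$, the element $\Psi_4\zeta$ is a cocycle in $\Cc_4(M_{\geq3})$. It lifts uniquely to a class supported where $F_2$ has corank $\geq3$. Let $b=b_0+b_1t+b_2t^2$ with $b_0\neq0$, let $q\in\C$, and consider the family
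\[ S=\pi(y+Q)+A\overline C+qy_0^2+b\,y_0\overline C-\ell. \]
Here too the support is $\{Q=A_0=0\}$. So the pull-back $w_4$ of our class is a polar part in $Q,A_0$ whose coefficients are \emph{polynomial} in $q$.

For $q\neq0$, the series $S$ is obtained from $S'+qy_0^2$, with $B=-b^2/4q$, by completing the square. This is the flow of the Hamiltonian $\gamma=b\overline C\eta_0/2q$, which commutes with $\pi(y+Q)$ and with $\Omega$. The quadratic part of $\gamma$ exponentiates to an element of $\SL_4$, which does not affect invariants. The rest of $\gamma$ commutes with the quadratic part and does not move $X$. It acts trivially on local cohomology, by Cartan's formula $L_\gamma=[d,\iota_\gamma]$. So for $q\neq0$ we may compute $w_4$ on $S'+qy_0^2$.

On series of the form $S'+qy_0^2$, the Gaussian integral over $H\otimes y_0$ shows that $\Psi_4\zeta$ is a non-zero constant times $q^g\Psi_3\zeta$. By uniqueness, the same holds for the lifts. Thus
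\[ w_4=\mathrm{const}\cdot q^g\,w_3\big|_{B=-b^2/4q}. \]
The substitution is injective, and every term on the right has a pole at $q=0$. Hence $w_3=0$.
\end{proof}

\section{A cocycle from $\mathfrak{psq}(3)$}\label{sec:psq}

From now on $s=8$ and $Y=\sll_3$, identified with its dual by the trace form. Let $\pi$ be the Lie-Poisson bivector, $F=\tr y^3$ and $C=\tr y^2$. Then $S_*=\pi+F$ satisfies $\{S_*,S_*\}=0$. It encodes the Lie superalgebra $\mathfrak{psq}(3)$ with its odd invariant form. For $Q\in\gl_3$, remove the terms of degree $\leq1$ from $\pi(y+Q)+\tr(y+Q)^3+t\tr(y+Q)^2$. The result is
\[ S(Q)=X(Q)+S_*+tC+2t\tr(Qy),\qquad X(Q)=3\tr(Qy^2)+\pi(Q). \]
Both $\{S(Q),S(Q)\}$ and $X(Q)^2$ are multiples of $\ad(Q^2)$. So $S(Q)$ is a family for $G_0=\PGL_3$.

\begin{lemma}\label{lem:Q}
For $Q\neq0$, either $\tr(Qy^2)$ has corank at most three on $Y$, or $Q$ is conjugate to $E_{13}$ or to a multiple of $\mathrm{diag}(1,1,-1)$. In the latter cases $X(Q)$ has square zero and is exact on $E$. The space $\fs=X(\gl_3)$ has dimension nine and is the kernel of $X\mapsto\{X,S_*\}$.
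\end{lemma}

\begin{proof}
On $\gl_3$, the kernel of the form is $\{y:Qy+yQ=0\}$. Restricting to $\sll_3$ lowers the rank by at most two, and preserves it if the kernel contains a matrix of non-zero trace. The kernel has dimension $\geq3$ only for five Jordan types. For $\mathrm{diag}(q,-q,0)$, $\mathrm{diag}(q,0,0)$ and the regular nilpotent, the rank on $\sll_3$ is $6$, $5$ and $6$. For $E_{13}$ and $\mathrm{diag}(q,q,-q)$ it is $4$. In these two cases $Q^2$ is scalar and $\pi(Q)$ has rank $4$, so $X(Q)$ has square zero and rank $8$.

If $\{X,S_*\}=0$, then $\pi_0$ is a two-cocycle of $\sll_3$, hence equal to some $\pi(Q)$. Then $X-X(Q)$ is a quadratic Casimir, that is, a multiple of $X(1)$.
\end{proof}

For a functor or a $\p_2$-module $P$, restrict $\Cc_8(P)$ to $\fs$ to obtain $\Cc'(P)=(\C[\gl_3]\otimes P(E))^{\PGL_3}$. The complex $\Cc'(M_{\geq4})$ is acyclic over $Q\neq0$. Away from the two exceptional cones of Lemma \ref{lem:Q}, this is Lemma \ref{lem:support}. Along each cone, filter by the order of poles and the number of vertices. What remains is the action of $X(Q)$, which is exact on every non-constant Schur functor. We may therefore define
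\[ \phi:H\Cc_8(M_{\geq4})\to H\Cc'(M_{\geq4})\cong H_{\{0\}}\Cc'(M_{\geq4})\to H^9_{\{0\}}(\C[\gl_3])\xrightarrow{\ \mathrm{Res}\ }\C, \]
where the middle arrow is evaluation at $S(Q)$. Composing with $\Psi_8$ gives a linear form on $H(\KS\{M_{\geq4}\})$.

We now compute some values of $\phi$. Let $R=\C[\p_3]$ be the algebra of polynomials in the $t$-free cubic coefficients, and $\mathfrak{m}\subset R$ the ideal generated by the odd ones. Let $\mathcal{N}\subset R\otimes(t\p_2)^*$ consist of the functions invariant under the infinitesimal translations $S\mapsto S+t\,\partial_vS$, $v\in E$. Note that $\dim\X/\fs=64-9=55$, and choose a basis $X_1,\dots,X_{55}$ of a complement of $\fs$. Put
\[ \mathcal{J}=\mathfrak{m}^{55}\mathcal{N}^2\subset\B^\tau(E),\qquad\Phi(b)=(X_1\cdots X_{55}\,b)(S_*+tC)\quad\text{for }b\in\mathcal{J}. \]
Since $b$ is divisible by $55$ odd coefficients, $\Phi(b)$ is its derivative along the independent odd vectors $\{X_i,S_*\}$. Elements of $\mathcal{J}$ are killed by $d_\beta$, as they involve only cubic coefficients and are translation invariant.

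\begin{lemma}\label{lem:value}
Let $P=U(\p_2)\otimes_{U(\gl(Y))}\det(Y)^{2g+2}$. Then $H\Cc_8(P)$ is spanned by a vector $f_0\in P$. Let $b\in\mathcal{J}\cap M_{\geq4}(E)$ transform as $\det(Y)^{2g+2}$, and let $f$ be the image of $f_0$ under the map $P\to M_{\geq4}(E)$ sending the generator to $b$. Then $\phi(f)$ is a non-zero constant times $\Phi(b)$.
\end{lemma}

\begin{proof}
The Poincar\'e-Birkhoff-Witt filtration turns $\Cc_8(P)$ into the Koszul complex of $\X$. Since $\det\X=\det(Y^*)^2$, its cohomology is spanned by an element $f_0$ whose symbol is the top exterior power of $\X$. In the same way $\Cc'(P)$ becomes the Koszul complex of $\fs$, tensored with $\Lambda(\X/\fs)$. So it is acyclic over $Q\neq0$, and $f_0$ lifts to $u/\prod Q_{ab}$. Here $u\in P$ has filtration $55$, and its symbol in $\Lambda(\X/\fs)$ is a non-zero multiple of $X_1\cdots X_{55}$. By uniqueness of lifts, $\phi(f)=(u\,b)(S_*+tC)$. Terms of lower filtration, and symbols with a factor in $\fs$, contribute zero because $b$ is divisible by $55$ odd coefficients.
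\end{proof}

\section{Construction of the cocycles}\label{sec:cycle}

We build a cycle from two kinds of blocks: a bounded number of tripods, and a bounded number of large trees. We use Kempf's criterion \cite{Ke}: if the stabilizer of a non-zero vector under a semisimple group lies in no proper parabolic subgroup, then its orbit is closed. In particular, some homogeneous invariant of positive degree does not vanish on it. As $\sll_3$ acts irreducibly on $Y$, this applies to every non-zero $\sll_3$-invariant tensor, both for $\SL(Y)$ and for $\SL(Y)\times\SL(Y^*)$.

\subsection{The tripods}

\begin{lemma}\label{lem:core}
For all sufficiently large $g_0$, there is an element $b_0\in\mathcal{J}$ of weight $16g_0+8j$ which transforms as $\det(Y)^{2g_0+2}$ and satisfies $\Phi(b_0)\neq0$.
\end{lemma}

\begin{proof}
The map $v\mapsto\partial_vS_*$ is injective on $E$, and $C$ is not in its image. So $\mathcal{N}$ is locally free near $S_*$ and contains a function that does not vanish at $S_*+tC$. Hence $\Phi\neq0$.

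Let $G=\GL(Y)\times\mathbb{G}_m$ act by $S\mapsto\nu\,S\circ\gamma$. If $(\gamma,\nu)$ fixes $S_*$, then $\gamma$ is a scalar times an automorphism of $\sll_3$. It follows that the stabilizer $G_*$ is generated by $\PGL_3$ and
\[ \varsigma=(y\mapsto-\rho\,y^T,\ \nu=\rho),\qquad\rho=e^{2\pi i/8}. \]
This element multiplies $tC$ by $\rho^3$. Its first component has determinant $-1$ on $Y$, hence determinant $1$ on $\X$. It acts on $\fs$ by $Q\mapsto\rho^2Q^T$, with determinant $-\rho^{18}=\rho^6$. So $\varsigma$ has determinant $\rho^{-6}$ on the span of the $\{X_i,S_*\}$. Since elements of $\mathcal{J}$ are quadratic in $t$, the form $\Phi$ is $G_*$-invariant. The character $\chi_{g_0}=\nu^{16g_0+8j}\det(\gamma)^{2g_0+2}$ is trivial on $G_*$ as well.

By Kempf's criterion, the $\SL(Y)$-orbit of $S_*$ is closed, and there are invariants $I_1(\pi_1)$ and $I_2(F_3)$ that do not vanish at $S_*$. We take them of the same degree $8n$. Their product $I$ has character $\nu^{16n}\det(\gamma)^{2n}$. The orbit $G/G_*$ is closed in $\{I\neq0\}$, since it meets a level set of $(I_1,I_2)$ in finitely many closed orbits. The matrix coefficients of $\Phi$ map $\mathcal{J}[I^{-1}]$ onto a non-zero $G$-stable ideal of $\C[G/G_*]$, and so onto all of it. As $G$ is reductive, $\mathcal{J}[I^{-1}]$ contains an element of character $\chi_{g_0}$ on which $\Phi$ does not vanish. Choose one for each residue class of $g_0$ modulo $n$, and multiply by large powers of $I$.
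\end{proof}

\subsection{The large trees}
A trivalent tree with $n$ legs is evaluated at $S_*$ by placing $S_*$ on the vertices and $\beta$ on the edges. The result is a multilinear form on $E^{\otimes n}$.

\begin{lemma}\label{lem:trees}
There are an integer $c$, an even integer $N_0>0$, and a non-zero $\sll_3$-invariant form $T$ on $Y^{\otimes(c-1)}\otimes Y^*$, with the following property. For every positive multiple $N$ of $N_0$, there is a linear combination of trivalent trees with $8N+c$ legs whose value at $S_*$ on $(\Lambda^8Y)^{\otimes N}\otimes Y^{\otimes(c-1)}\otimes Y^*$ is a non-zero multiple of $T$.
\end{lemma}

\begin{proof}
For $u,v,w\in Y$ put $D_{u,v}w=[uv+vu,w]$. Up to a non-zero constant, every multilinear word in this operation, paired with an element of $Y^*$, is the value of a tree. The operators $D_{u,v}$ span $\ad\sll_3$, so they generate $\mathrm{End}(Y)$. Choose $x,v,w$ with $D_{x,v}^8w\neq0$, and a basis $(\xi_i)$ of $Y^*$. The maps $u\mapsto\xi_i(u)x$ are linear combinations of words with fixed auxiliary arguments. Substituting them for the eight copies of $x$, so is $\prod_i\xi_i(u_i)\cdot D_{x,v}^8w$. Hence some word has a non-zero antisymmetrization $T$ in eight of its arguments.

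For every $\theta\in\mathrm{End}(Y)$, we have
\[ \sum_{i=1}^8T(u_1,\dots,\theta u_i,\dots,u_8,\dots)=\tr(\theta)\,T(u_1,\dots,u_8,\dots). \]
Take $\theta=D_{v_1,v_2}D_{v_3,v_4}$. Its trace is a non-zero invariant tensor $\Theta(v_1,\dots,v_4)$. By iteration, every $\Theta^{\otimes n}\otimes T$ is the value of a combination of trees. By Kempf's criterion and the first fundamental theorem for $\SL(Y)$, some complete contraction of a power $\Theta^{\otimes2N_0}$ with $N_0$ determinants is non-zero. We may take $N_0$ even, and use $N/N_0$ copies of this contraction.
\end{proof}

\subsection{A cycle which is not a boundary}
We make the following choices, all independent of $g$. Fix elements $b_0$ as in Lemma \ref{lem:core} for $N_0$ consecutive values of $g_0$, and let $K$ bound their weights. Choose an $\SL(Y)\times\SL(Y^*)$-invariant polynomial that does not vanish at $T$. Replacing it by a power, we may assume that its degree $p=8L$ is divisible by $16$ and that $L\geq3K+24$.

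For every large $g$, we can pick one of these $g_0$, and multiples $N_1,\dots,N_p$ of $N_0$ differing by at most $N_0$, such that
\[ 16(g-g_0)=\sum_{i=1}^p(8N_i+c-2). \]
Then $N_i=2g/p+O(1)$. Let $U_i=(\Lambda^8)^{\otimes N_i}\otimes(-)^{\otimes c}$ for $i\leq p$. We call these the \emph{large blocks}, and map them to trees by Lemma \ref{lem:trees}. Add $k_0=16g_0+8j$ further blocks $U_i=\Sym^3$, mapped to the graph with one vertex. Each block is given the parity of the number of edges of its trees. Let $U=\bigotimes U_i$, with zero splitting. Inserting the trees gives chain maps $\K\{U\}\to\CE$ and $\K\{U^\tau\}\to\K\{M\}$, and a map $U^\tau(E)\to M(E)$. These are compatible with $\Psi_8$ and Lemma \ref{lem:tau}, and do not decrease the rank.

Polarizing the chosen invariant gives an element $b_1\in\bigotimes_{i\leq p}U_i(E)$ with $b_1(S_*)\neq0$. It transforms as $\det(Y)^{2(g-g_0)}$ under $\GL(Y)$. Its odd legs span $\det(Y^*)^L$, so all partitions occurring in $b_1$ contain $(8^L)$. Regard $b_0$ as a symmetric tensor in the tripod blocks. Then $b=b_0b_1$ lies in $U'(E\oplus\C\tau)$, where $U'\subset U$ is the sum of the isotypic components with
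\begin{equation}\label{eq:shape}
\lambda\supset(8^L),\qquad\lambda_{10}\leq8.
\end{equation}
It is killed by $d_\beta$, has weight $k$, transforms as $\det(Y)^{2g+2}$, and $\Phi(b)=\Phi(b_0)\,b_1(S_*)\neq0$.

\begin{prop}\label{prop:cycle}
For large $g$, there are a partition $\lambda$ satisfying \eqref{eq:shape} and a copy of $V_{11}$ consisting of cycles of degree $1-4j$ in the $\lambda$-isotypic part of $\K\{U\}$, which injects into $H(\CE)$. Moreover, $\lambda_8>2g+L$.
\end{prop}

\begin{proof}
All constituents of $(U')^\tau$ have rank at least $8$. Those of rank at least $9$ contribute no invariant homology, since that would need $18g$ decorations and there are only $16g+O(1)$ legs. By Proposition \ref{prop:sector}, we get $H(\KS\{(U')^\tau\})\cong H\Cc_8((U')^\tau)$. The element $b$ defines a map $P\to(U')^\tau(E)$. Let $z$ be a cycle corresponding to the image of $f_0$. By \eqref{eq:degrees}, it has degree $(16g+2-k)/2=1-4j$.

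Its image in $\KS\{M_{\geq8}\}$ satisfies $\phi(\Psi_8z)\neq0$ by Lemma \ref{lem:value}. So it is not a boundary in $\KS\{M_{\geq4}\}$, and by Proposition \ref{prop:low} it is not a boundary in $\KS\{M\}$. By Lemma \ref{lem:tau}, we obtain a copy of $V_{11}$ in $H(\K\{U'\})$ which injects into $H(\CE)$. One of its isotypic components $\lambda$ does so as well.

Apply Theorem \ref{thm:kostant} to $\lambda$. We have $\mu=(1,1)$, so the omitted integers are $1,\dots,g-2,g,g+1$. The graphs are trivalent, so $h=k+2m=16g+2$. Formula \eqref{eq:eh} then forces $r=8$ and $e_8>1$, and hence $l_8\geq g+2$. By \eqref{eq:shape}, the values $g+2,\dots,g+L-8$ are taken by $-l_i$ for $10\leq i\leq L$. Thus $l_8>g+L-8$, which is the last claim.
\end{proof}

\subsection{Passing to connected graphs}
Let $\lambda$ be as in Proposition \ref{prop:cycle}. For a non-empty set $I$ of blocks, let $\mathcal{D}_I$ be the sum of the isotypic components of $\K\{\bigotimes_{i\in I}U_i\}$ whose type $\kappa$ is contained in $\lambda$. A diagram in $\mathcal{D}_I$ with $e$ edges outside the blocks, $h$ decorations and weight $k_I$ has degree
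\[ m=|I|-e=(h-k_I)/2. \]

\begin{lemma}\label{lem:proper}
Let $g$ be large and $I$ a proper subset of the blocks. If $I$ omits a large block, then $H(\mathcal{D}_I)$ lies in degrees $m\geq1$. Otherwise it lies in degrees $m\geq1-4j$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:kostant} to a type $\kappa$ in $\mathcal{D}_I$. Suppose that $I$ contains $n<p$ large blocks. Then $\kappa_1\leq2gn/p+O(1)\leq2g$. If $n<p/2$, we even have $\kappa_1\leq g$, so that $e=0$. In any case, $l_i+l_{i'}>0$ forces $\kappa_{i'}>i'$, and hence $i'\leq9$ by \eqref{eq:shape}. So $e\leq45<p/2$. In both cases $e<|I|$.

Suppose now that $I$ contains all large blocks. Then $\kappa$ is obtained from $\lambda$ by removing at most $3K$ boxes. Hence $\kappa_8>2g+24$ and $e_8\geq l_8-g>16$. Every summand of $h$ in \eqref{eq:eh} is now at least $16$. Since $k_I<k$, we get $m=(h-k_I)/2>(16g-k)/2=-4j$.
\end{proof}

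\begin{thm}\label{thm:framed}
For large $g$, the part of weight $16g+8j$ of $H^{4j}(\G)$ contains a copy of $V_{11}$ which injects into $H_{1-4j}(\CE)$.
\end{thm}

\begin{proof}
Projecting onto diagrams with no edge between $I_1$ and $I_2$ gives a chain map $\mathcal{D}_{I_1\sqcup I_2}\to\mathcal{D}_{I_1}\otimes\mathcal{D}_{I_2}$. The condition on the types is preserved, by the Littlewood-Richardson rule. So $\mathcal{D}=\bigoplus_I\mathcal{D}_I$ is a conilpotent cocommutative dg coalgebra, and inserting the trees is a map of coalgebras $\mathcal{D}\to\CE$. It is adjoint to a map of dg Lie algebras $\mathcal{L}\to\G$, where $\mathcal{L}$ is the cobar construction of $\mathcal{D}$. The composite $H(\mathcal{L})\to H(\G)\to H(\CE)$ equals the projection onto the generators, $H(\mathcal{L})\to H(\mathcal{D})$, followed by $H(\mathcal{D})\to H(\CE)$.

Consider the part of $\mathcal{L}$ in which every block occurs once, and its subcomplex spanned by brackets. Filter the latter by the length of brackets. The first page is built from products of groups $H_{m_a}(\mathcal{D}_{I_a})$, placed in degree $\sum_a(1-m_a)$, where the $I_a$ form a non-trivial partition of the blocks. At most one $I_a$ contains all large blocks. By Lemma \ref{lem:proper}, the subcomplex thus has no cohomology in degrees $>4j$.

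The cycles of Proposition \ref{prop:cycle} are generators of $\mathcal{L}$ of degree $4j$, and their differentials are cocycles of degree $4j+1$ in this subcomplex. So they can be completed, equivariantly, to cocycles of $\mathcal{L}$. The images of these in $\G$ have the required property.
\end{proof}

\section{Corollaries}

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take the copy of $V_{11}$ from Theorem \ref{thm:framed}. It is non-zero modulo brackets in $H(\G)$, because brackets vanish in $H(\CE)$. By \eqref{eq:ses}, it remains to show that it is non-zero modulo the sum of the brackets and $\mathfrak{k}'=[\mathfrak{k},\mathfrak{k}]\subset H(\G)$. The weight $k$ part of $\mathfrak{k}'/[\mathfrak{k}',\mathfrak{k}']$ is a quotient of that of the free metabelian Lie algebra on $H$, which is $\Sch_{(k-1,1)}H=V_{(k-1,1)}\oplus V_{(k-2)}$. It contains no $V_{11}$. So every copy of $V_{11}$ of weight $k$ in $\mathfrak{k}'$ already consists of brackets in $H(\G)$.
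\end{proof}

\subsection{The Johnson homomorphism}

\begin{proof}[Proof of Corollary \ref{cor:johnson}]
By \cite[Section 3]{NW}, taking the tree part embeds $H^0(\GC_{(g),1})$ in the Lie algebra of symplectic derivations, as the joint kernel of the higher Enomoto-Satoh traces. The Johnson image is the subalgebra generated in weight one \cite{Ha}. Take a non-zero element of the copy of $V_{11}$ above, for $j=0$. It is not in the Johnson image, since it is not a sum of brackets in $H^0(\GCex)$. On the other hand, $16g<4(4g+1)-2$. By the proof of Theorem \ref{thm:one}, its image in genus $4g+1$ is a combination of iterated brackets of tripods.
\end{proof}

\subsection{Outlook}
It would be interesting to know whether $H^0(\GCex)$ is finitely generated, and whether the tripods fail to generate it in every genus $g\geq3$. We also do not know whether there is cohomology in every positive degree. Finally, our construction needs $g$ to be large, and says nothing about Enriquez' conjecture \cite{En} on the generators of the elliptic Grothendieck-Teichm\"uller Lie algebra.

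\begin{thebibliography}{KRW23}

\bibitem[Ba]{Ba} S. Barannikov, \emph{Supersymmetry and cohomology of graph complexes}, arXiv:1803.11549.

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem[CIW]{CIW} R. Campos, N. Idrissi and T. Willwacher, \emph{Configuration spaces of surfaces}, arXiv:1911.12281.

\bibitem[CW]{CW} R. Campos and T. Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. 23 (2023).

\bibitem[DS]{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem[En]{En} B. Enriquez, \emph{Elliptic associators}, Selecta Math. 20 (2014).

\bibitem[Fe]{Fe} M. Felder, \emph{Graph complexes and higher genus Grothendieck-Teichm\"uller Lie algebras}, arXiv:2105.02056.

\bibitem[FNW]{FNW} M. Felder, F. Naef and T. Willwacher, \emph{Stable cohomology of graph complexes}, Selecta Math. 29 (2023), arXiv:2106.12826.

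\bibitem[GP]{GP} N. Geer and B. Patureau-Mirand, \emph{An invariant supertrace for the category of representations of Lie superalgebras}, arXiv:0711.4231.

\bibitem[Ha]{Ha} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[HL]{HL} A. Hamilton and A. Lazarev, \emph{Graph cohomology classes in the Batalin-Vilkovisky formalism}, arXiv:math/0701825.

\bibitem[Kac]{Kac} V. Kac, \emph{Representations of classical Lie superalgebras}, in: Lecture Notes in Math. 676, Springer, 1978.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, in: First European Congress of Mathematics, Vol. II, Birkh\"auser, 1994.

\bibitem[Kos]{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).

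\bibitem[KRW]{KRW} A. Kupers and O. Randal-Williams, \emph{On the Torelli Lie algebra}, arXiv:2106.16010.

\bibitem[NW]{NW} F. Naef and T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem[Ra]{Ra} Yu. Razmyslov, \emph{Identities of algebras and their representations}, Amer. Math. Soc., 1994.

\bibitem[SSW]{SSW} S. Sam, A. Snowden and J. Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. 19 (2013), arXiv:1209.3509.

\bibitem[Se]{Se} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras I}, Michigan Math. J. 49 (2001).

\end{thebibliography}

\end{document}
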